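\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Removing an element from a basis, and Grekos's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an asymptotic basis of order $h$. We show that, with finitely many exceptions, removing an element from $A$ leaves a basis of order at most $2h-1$, and that this is best possible for every $h$. This determines Grekos's function: $S(h)=2h-1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\N$ be the set of integers $\geq 0$. For $A\subset\N$ we write $hA$ for the set of sums of exactly $h$ elements of $A$, with repetitions allowed, and $0A=\{0\}$. We call $A$ a \emph{basis} if some $hA$ contains all large integers, and the least such $h$ is its \emph{order} $\ord(A)$. Otherwise we put $\ord(A)=\infty$.

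What happens to the order when we pass from $A$ to
\[
A_a:=A\setminus\{a\}\,?
\]
A few elements can matter a great deal. The even numbers together with $1$ form a basis of order $2$, which is destroyed by removing $1$. Even when $A_a$ is still a basis, Erd\H os and Graham \cite{EG} showed that its order can be as large as a constant times $h^2$. In such examples very few elements are responsible, so Grekos \cite{Gr} asked about the others. His function $S(h)$ is the least $s$ such that every basis $A$ of order at most $h$ has only finitely many elements $a$ with $\ord(A_a)>s$.

\begin{thm}\label{T1}
We have $S(h)=2h-1$ for every $h\geq 1$.
\end{thm}

Evidently $S(1)=1$. Cassaigne and Plagne \cite{CP} proved in 2004 that $S(2)=3$, and that
\[
h+1\leq S(h)\leq 2h\quad\text{for all } h\geq 2.
\]
These bounds were carried over to infinite abelian groups by Lambert, L\^e and Plagne \cite{LLP}, and the upper bound to a class of semigroups by Bienvenu, Girard and L\^e \cite{BGL}. Both papers record the asymptotic behaviour of $S(h)$ as an open problem, and \cite{LLP} notes that even $S(3)$ was unknown. Since the cases $h\leq 2$ are known, Theorem \ref{T1} follows from the next two results.

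\begin{thm}\label{T2}
Let $h\geq 2$ and suppose that $hA$ contains all large integers. Then $\ord(A_a)\leq 2h-1$ for all but finitely many $a\in A$.
\end{thm}

\begin{thm}\label{T3}
Let $h\geq 3$. There is a set $A$ with $hA=\N$ such that, for infinitely many $a\in A$, the set $\N\setminus(2h-2)A_a$ is infinite.
\end{thm}

We prove Theorem \ref{T2} in section \ref{upper}. Theorem \ref{T3} is harder. In section \ref{stages} we reduce it to a statement about extending finite sets, which is proved in sections \ref{avoid} and \ref{exact}.

The construction borrows three ideas. Making a basis by sharing the digits of an integer among its summands goes back to Raikov and St\"ohr. Letting the lower digits decide how the higher digits are shared is the method of Haight \cite{Ha} and Ruzsa \cite{Ru1,Ru2}, and Lemma \ref{split} is a variant of their constructions. Reserving one digit for each choice function, as we do in section \ref{avoid}, is also the device behind the secret sharing scheme of Ito, Saito and Nishizeki \cite{ISN}.

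\subsection{Reflecting in a missing integer}\label{basics}
Both proofs start from one observation. Suppose that $\nu\notin(h+r)A_a$, that $x\in rA_a$, and that $\nu-x\in hA$. Every representation of $\nu-x$ must use $a$, and so
\[
\nu-a-x\in(h-1)A.
\]
When $r=h-1$ this gives $(h-1)A$ many partial symmetries. We will see that they force it to contain long intervals, which leads to a contradiction.

When $r=h-2$ there is more room. We want to represent $\nu-x$ as $a+y$ with $y\in(h-1)A_a$, and then $a+x$ must not lie in $(h-1)A_a$. Hence we shall arrange that
\begin{equation}\label{free}
\big(b+(h-2)A\big)\cap(h-1)A_b=\emptyset
\end{equation}
for infinitely many \emph{marked} elements $b$. The main difficulty is that the sums $y$ needed for one marked element tend to violate \eqref{free} for the others. We will therefore have to represent these integers by new elements precisely when they do not already lie in some $b+(h-2)A$, although that set itself depends on the new elements.

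\section{Removing an element from an arbitrary basis}\label{upper}

Let $A$ be as in Theorem \ref{T2}. Call $b\in A$ \emph{bad} if $\N\setminus(2h-1)A_b$ is infinite. Throughout this section we assume, for a contradiction, that there are infinitely many bad elements.

\subsection{Patterns in $(h-1)A$}

\begin{lemma}\label{reflect}
Let $b$ be bad, and let $X\subset(h-1)A_b$ be finite. There are arbitrarily large $z$ with $z-X\subset(h-1)A$. If also $b+X\subset hA_b$, then some translate of $-X$ lies in $(h-2)A$.
\end{lemma}

\begin{proof}
Take a large $\nu\notin(2h-1)A_b$ and put $z=\nu-b$. We saw in section \ref{basics} that $z-x\in(h-1)A$ for each $x\in X$. If $b+x\in hA_b$ then $z-x\notin(h-1)A_b$, as these two numbers add up to $\nu$. Hence $z-b-x\in(h-2)A$.
\end{proof}

We say that a finite set $X\subset\Z$ \emph{fits} if one of its translates lies in $(h-1)A$. That translate lies in $(h-1)A_b$ for all but finitely many $b$, so by Lemma \ref{reflect} the set $-X$ also fits. Applying the lemma again, $w+X\subset(h-1)A$ for arbitrarily large $w$.

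Let $k^\wedge B$ denote the set of sums of $k$ distinct elements of $B$.

\begin{lemma}\label{grow}
Let $A'\subset A$ be finite, and let $r\geq 0$. For every $n\geq h-1$ there is a set $B$ of $n$ bad elements such that $(h-1)^\wedge B-rA'$ fits.
\end{lemma}

\begin{proof}
This is trivial for $r=0$. Suppose it holds for $r$, put $D=-rA'$, and fix $n$. Choose a very large set $B_0$ of bad elements, and $w$ with $0\notin w+D$, such that
\[
w+D+(h-1)^\wedge B_0\subset(h-1)A.
\]
By Ramsey's theorem there is a subset $B_1\subset B_0$, as large as we wish, such that for each $d\in D$ and $0\leq k\leq h-1$ the set $w+d+k^\wedge B_1$ is either contained in $kA$ or disjoint from it. Let $k(d)$ be the least $k$ for which it is contained in $kA$. Then $1\leq k(d)\leq h-1$.

Take $B\subset B_1$ of size $n$, and let $X=w+D+(h-1)^\wedge B$. Fix a representation in $(h-1)A$ of each element of $X$, and choose $b\in B_1\setminus B$ which occurs in none of them. Thus $X\subset(h-1)A_b$.

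Let $x=w+d+b_1+\dots+b_{h-1}\in X$, with distinct $b_i\in B$, and let $k=k(d)$. The number $w+d+b_1+\dots+b_{k-1}+b$ lies in $kA$. No representation of it uses $b$, for otherwise $w+d+b_1+\dots+b_{k-1}\in(k-1)A$. Adding $b_k+\dots+b_{h-1}$, we find that $b+x\in hA_b$.

By Lemma \ref{reflect}, a translate of $-X$ lies in $(h-2)A$. Therefore $A'-X$ fits, and hence so does $X-A'$. This is the claim for $r+1$.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}
If $A'$ is a long initial segment of $A$ then $hA'$ contains a long interval. So Lemma \ref{grow}, with $r=h$, shows that $(h-1)A$ contains arbitrarily long intervals.

Fix $h^2$ bad elements, and a further element $p\in A$. Take an interval of $L$ integers in $(h-1)A$, with $L$ large, and fix a representation of each. One of our bad elements, say $b$, occurs in at most $(h-1)L/h^2$ of these representations. The integers concerned belong to at most $(1-1/h)L$ progressions of length $h$ and difference $b-p$, whereas the interval contains $L-O(1)$ such progressions. Hence there is an $x$ with
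\[
x+j(b-p)\in(h-1)A_b\quad\text{for } 0\leq j\leq h-1.
\]
We finish in the manner of Erd\H os and Graham \cite{EG}. If $\nu$ is large then $\nu-x=jb+y$ for some $0\leq j\leq h-1$ and $y\in(h-j)A_b$. Therefore
\[
\nu=\big(x+j(b-p)\big)+jp+y\in(2h-1)A_b,
\]
and so $b$ is not bad, a contradiction. \qed

\section{Building a basis in stages}\label{stages}

From now on $h\geq 3$. Intervals are intervals of integers, and lists may have repeated entries.

\subsection{Splitting an integer into summands}
We first split integers into $h-1$ or $h$ parts, in such a way that short signed sums of the parts stay away from the small non-zero multiples of one number $\beta$.

\begin{lemma}\label{split}
There are integers $0<\beta<Q$, and maps $\varphi_{k,j}:[0,Q)\to[0,Q)$ for $k\in\{h-1,h\}$ and $1\leq j\leq k$, with $\sum_j\varphi_{k,j}(n)=n$, which have the following property. Let $Y$ and $X$ be lists of at most $h-1$ and at most $h-2$ triples $(k,j,n)$, respectively. Suppose that
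\[
\sum_Y\varphi_{k,j}(n)-\sum_X\varphi_{k,j}(n)-c\beta
\]
is within $4h$ of a multiple of $Q$, for an integer $c$ with $1\leq|c|\leq h-1$. Then $Y$ has $h-1$ entries, each with $k=h-1$, and no entry of $X$ has the same pair $(k,n)$ as an entry of $Y$.
\end{lemma}

\begin{proof}
Let $\Lambda_k$ be the set of vectors in $\mathbb Q^k$ whose entries are non-negative, have denominators at most $2h$, and sum to $1$. We work in base $20h^2$. For each digit value $d$ and each $\lambda\in\Lambda_k$, fix non-negative integers $d_1,\dots,d_k$ with sum $d$ and $|d_j-\lambda_jd|\leq 1$.

We use $2h$ blocks of digits, starting from the least significant. Let $Q_0=1$, let $Q_\ell$ be the first place value after block $\ell$, and let $Q=Q_{2h}$. Block $\ell$ has one position for each function $f$ which assigns an element of $\Lambda_k$ to every pair $(k,n\bmod Q_{\ell-1})$. If $n$ has digit $d$ in this position, then $\varphi_{k,j}(n)$ has digit $d_j$ there, where we use $\lambda=f(k,n\bmod Q_{\ell-1})$. Let every digit of $\beta$ be $10h$.

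For each $\ell$, partition the entries of $X$ and $Y$ together according to $(k,n\bmod Q_\ell)$. Each partition refines the previous one, and there are at most $2h-3$ entries, so for some $\ell$ the partitions at $\ell-1$ and $\ell$ agree. To each part attach the vector $\gamma\in\Z^k$, where $\gamma_j$ is the number of its entries from $Y$ with index $j$, minus the number from $X$.

The $\gamma_j$ cannot all be negative, since $X$ has fewer than $k$ entries. If they are all positive for some part, then $k=h-1$, and this part consists of $h-1$ entries of $Y$ and none of $X$. This is the desired conclusion.

Otherwise, for each part there is a $\lambda\in\Lambda_k$ with $\gamma\cdot\lambda=0$. Some position in block $\ell$ assigns these vectors to all the parts at once. Let $p$ be its place value. Within a part all the $n$ have the same digit in this position, so $\sum_Y-\sum_X$ is congruent modulo $20h^2p$ to a number of absolute value at most $3hp$. But $c\beta$ is congruent to a number whose absolute value lies between $10hp$ and $h(10h+1)p$. This contradicts the hypothesis.
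\end{proof}

\subsection{The proof of Theorem \ref{T3}}
The marked elements will be $b_i=\beta P_i$, where $P_iQ$ divides $P_{i+1}$. We say that an integer $x$ has \emph{$i$-type} $(k,j,n)$ if $x/P_i-\varphi_{k,j}(n)$ is within $2$ of a multiple of $Q$.

Call $(F,W;P_1,\dots,P_s)$ \emph{good} if $F\subset\N$ is finite and contains $0,b_1,\dots,b_s$, if the positive integer $W$ is divisible by every $P_iQ$, and if
\begin{itemize}
\item[(i)] $[0,hW)\subset hF$;
\item[(ii)] for each $i$, every $x\in F_{b_i}$ has an $i$-type, which can be taken with $k=h$ unless $x<W/h$;
\item[(iii)] for each $i$, the sets $b_i+(h-2)F$ and $(h-1)F_{b_i}$ are disjoint.
\end{itemize}

\begin{prop}\label{step}
Suppose that $(F_0,W;P_1,\dots,P_{s-1})$ is good. Let $P_s>h\max F_0$ be a multiple of $W$, and let $a\in\{b_1,\dots,b_s\}$. Then there is a good $(F',W';P_1,\dots,P_s)$ such that $F'\supset F_0$, every element of $F'\setminus F_0$ is at least $W$, and some $\nu\in[W,W')$ does not lie in $(2h-2)F'_a$.
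\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
Start with the set $\{0,1\}$, with $W=1$ and no marked elements. Apply Proposition \ref{step} repeatedly, letting each $b_i$ play the role of $a$ infinitely often. Let $A$ be the union of the sets obtained. Then $hA=\N$ by (i). The elements added after a given step exceed the integer $\nu$ of that step, so $\nu\notin(2h-2)A_a$.
\end{proof}

It remains to prove Proposition \ref{step}. Put
\[
F=F_0\cup\{b_s\},\qquad B=\{b_1,\dots,b_s\},\qquad m_0=P_sQ.
\]
Then $F\subset[0,m_0)$, and $F$ and $W$ satisfy (i)--(iii) for all $i\leq s$. Indeed the elements of $F_0$ have $s$-type $(h,1,0)$, and $b_s$ has $i$-type $(h,1,0)$ for $i<s$. Moreover, in an equality between two sums of $h-1$ elements of $F$, the element $b_s$ occurs equally often on each side, because of its size. This gives (iii) for $i=s$, and replacing $b_s$ by $0$ gives it for $i<s$.

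\section{Avoiding one integer}\label{avoid}

In this section we specify the residues of the new elements, and their approximate sizes, so that they cannot represent $\nu$.

\subsection{Pieces and classes}
For $n\in[0,m_0)$ let $n^{(i)}\in[0,Q)$ be the residue of $\lfloor n/P_i\rfloor$ modulo $Q$. Put
\[
\psi_{k,j}(n)=\sum_{i\leq s}\varphi_{k,j}(n^{(i)})P_i\ \text{ for } j\geq 2,\qquad \psi_{k,1}(n)=n-\sum_{j\geq 2}\psi_{k,j}(n).
\]
Then $\psi_{k,j}(n)$ lies in $[0,m_0)$ and has $i$-type $(k,j,n^{(i)})$.

Let $R=h+1$, $\Delta_i=10h\cdot4^i$, $\Delta=\Delta_h$ and $K=3h\Delta$. We will define moduli $m_0\mid m_1\mid\dots\mid m_R$. A \emph{target} is a pair $(t,n)$ with $n\in[0,m_R)$, together with one of three kinds:
\begin{itemize}
\item \emph{plain}, with $0\leq t\leq 5h$, for which we put $k=h$;
\item \emph{long}, with $5h\leq t\leq K+\Delta$, for which $k=h$;
\item \emph{short}, with $5h\leq t\leq K+\Delta$, for which $k=h-1$.
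\end{itemize}
Eventually $n$ will give the low digits, and $t$ the leading digit, of an integer that we wish to split into $k$ summands. Two targets are in the same \emph{$r$-class} if they have the same kind, the same $t$, and the same $n\bmod m_r$.

Given $m_{r-1}$, let $\Omega_r$ be the set of functions $\sigma$ which choose an index $\sigma(C)\in[1,k]$ for each $(r-1)$-class $C$. Let $\kappa_r(C)=0$ if $C$ is plain, and let the other $\kappa_r(C)$ be distinct powers of $100h$, all greater than $1$. Put
\[
q_r=200h\max_C\kappa_r(C),\qquad m_r=m_{r-1}q_r^{|\Omega_r|}.
\]
We index the place values $m_{r-1}q_r^i$, $0\leq i<|\Omega_r|$, as $p_\sigma$ with $\sigma\in\Omega_r$. Each $n\in[0,m_R)$ is then uniquely $n_0+\sum_{r}\sum_{\sigma\in\Omega_r}n_\sigma p_\sigma$, with $n_0\in[0,m_0)$ and $n_\sigma\in[0,q_r)$. Let $\nu_0$ be the number with $n_0=0$ and every $n_\sigma=q_r/2$.

Each target has $k$ \emph{pieces}, which are formal objects indexed by $j\in[1,k]$. Let $\sigma\in\Omega_r$, and let $C$ be the $(r-1)$-class of the target. The $j$th piece \emph{owns} $\sigma$ if $\sigma(C)=j$. We put $d_\sigma=n_\sigma-(k-1)\kappa_r(C)$ in that case, and $d_\sigma=\kappa_r(C)$ otherwise. The \emph{value} of the piece is
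\[
\psi_{k,j}(n_0)+\sum_r\sum_{\sigma\in\Omega_r}d_\sigma p_\sigma,
\]
increased by $W$ if the target is plain. This has $i$-type $(k,j,n_0^{(i)})$. The \emph{height} of the piece is $\lfloor(t+j-1)/k\rfloor$.

A \emph{term} is either a piece, or an element of $F$, which is its own value, has height $0$ and owns nothing. For a list $X$ of terms, $\val(X)$ and $\hgt(X)$ are the sums of the values and of the heights. A list contains a \emph{complete} $r$-class if, for each $j\in[1,k]$, it contains the $j$th piece of some target in that class. These $k$ pieces have total height $t$. If the class is long or short, their total value is $\equiv n\pmod{m_r}$.

If a list contains no complete $(r-1)$-class, then some $\sigma\in\Omega_r$ is owned by none of its terms. Each of its terms then has value
\begin{equation}\label{read}
\equiv\kappa p_\sigma+\theta\pmod{q_rp_\sigma}\quad\text{with } |\theta|\leq 2p_\sigma,
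\end{equation}
where $\kappa=\kappa_r(C)$ for a piece from $C$, and $\kappa=0$ for an element of $F$. For a plain piece we have $\theta\geq W$, and for an element of $F$ we take $\theta$ to be that element.

\begin{lemma}\label{complete}
Let $1\leq r\leq R$. A list of $2h-2$ terms, with value $\equiv\nu_0\pmod{m_r}$ and height within $\Delta$ of $K$, contains a complete long or short $(r-1)$-class.
\end{lemma}

\begin{proof}
If there is no complete class then, by \eqref{read}, the value of the list is within $q_rp_\sigma/4$ of a multiple of $q_rp_\sigma$. This is false for $\nu_0$. If there is a complete plain class, then the height of the list is at most
\[
5h+(h-2)\Big(\frac{K+\Delta}{h-1}+1\Big)<K-\Delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{relation}
Let $1\leq r\leq R$ and $b\in B$. Let $Y$ be a list of $h-1$ terms not containing $b$, and $X$ a list of $h-2$ terms, with
\[
\val(Y)\equiv b+\val(X)\pmod{m_r}.
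\]
Then $Y$ is a complete short $(r-1)$-class, and $X$ has no piece from that class.
\end{lemma}

\begin{proof}
Let $b=b_i$. We apply Lemma \ref{split} to the $i$-types of the terms other than $b$. It shows that each term of $Y$ is a short piece or an element of $F$ less than $W/h$, and that no $(r-1)$-class has pieces in both $X$ and $Y$. Now $X$ is too short to contain a complete class. So if $X$ and $Y$ together contain a complete $(r-1)$-class, then it is $Y$ and we are done.

Otherwise \eqref{read} applies to all the terms, with a common $\sigma$. Hence $\sum_Y\kappa-\sum_X\kappa$ is within $4h$ of a multiple of $q_r$. By the choice of $\kappa_r$ and $q_r$, each long or short class has equally many pieces in $X$ and in $Y$, and therefore has none. Thus $Y$ consists of elements of $F$, with $\val(Y)<W$, and every piece in $X$ is plain. Now \eqref{read} gives $\val(Y)\equiv b+\sum_X\theta\pmod{q_rp_\sigma}$. Both sides lie in $[0,q_rp_\sigma)$, so they are equal. As $\theta\geq W$ for a plain piece, $X$ also consists of elements of $F$. This contradicts (iii).
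\end{proof}

\subsection{Selecting the targets}
Lemma \ref{split} also shows that two lists of $h-2$ terms, whose values are congruent modulo $m_0$, contain each marked element equally often. Call a short target $(t,n)$, and its pieces, \emph{even} if
\begin{equation}\label{even}
n+a+\val(U)\equiv\nu_0\pmod{m_0}
\end{equation}
for some list $U$ of $h-2$ terms in which $a$ occurs an even number of times. Its \emph{rank} is then the number of marked entries of $U$. Every list $U$ of $h-2$ terms satisfying \eqref{even} gives the same parity and the same rank, and these depend only on $n\bmod m_0$. We give long targets, and their pieces, rank $h-1$.

Put $r_i=h-2i$. We define sets $E_i\subset\Z^2$, for $0\leq i\leq(h-2)/2$, by downward induction on $i$. The pair $(t,n)$ lies in $E_i$ if there is a list $U$ of $h-2$ terms with
\[
n+\val(U)\equiv\nu_0\pmod{m_{r_i}},\qquad |t+\hgt(U)-K|\leq\Delta_i,
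\]
which satisfies the following condition:
\begin{itemize}
\item[$(*_i)$] $a$ occurs exactly $2i$ times in $U$, every short piece in $U$ is even, and no long piece in $U$ has its target in any $E_{i'}$ with $i'>i$.
\end{itemize}

We \emph{select} all the plain targets, the long targets which lie in no $E_i$, and the short targets $(t,n)$ for which $(t,n+a)$ or $(t+1,n+a)$ lies in some $E_i$. So for a selected short target there are $i$ and $U$, satisfying $(*_i)$, with
\begin{equation}\label{witness}
n+a+\val(U)\equiv\nu_0\pmod{m_{r_i}},\qquad|t+\hgt(U)-K|\leq\Delta_i+1.
\end{equation}
In particular it is even. The \emph{selected terms} are the pieces of the selected targets, and the elements of $F$.

\begin{lemma}\label{miss}
No list of $2h-2$ selected terms, not containing $a$, has value $\equiv\nu_0\pmod{m_R}$ and height within $10h$ of $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{complete}, such a list contains a complete long or short $h$-class. Let $(t,n)$ be the target of one of its pieces. If it is long, then the other $h-2$ terms show that $(t,n)\in E_0$, so it was not selected.

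Hence it is short. Take $i$ and $U$ as in \eqref{witness}, and let $Y$ be the other $h-1$ terms of the list. Then $\val(Y)\equiv a+\val(U)\pmod{m_{r_i}}$, so $Y$ is a complete short $(r_i-1)$-class by Lemma \ref{relation}. Let $(t',n')$ be the target of one of its pieces, with $i'$ and $U'$ as in \eqref{witness}. Put
\[
r=\min(r_i-1,r_{i'})\geq 1,\qquad i''=i+i'+1.
\]
We have $n+n'\equiv\nu_0\pmod{m_r}$ and $|t+t'-K|\leq 10h$. Adding the two instances of \eqref{witness}, we see that the list $(a,a,U,U')$ has value $\equiv\nu_0\pmod{m_r}$, and height within
\[
\Delta_i+\Delta_{i'}+2+10h\leq\Delta_{i''}\leq\Delta
\]
of $K$. It contains $a$ exactly $2i''$ times, and by Lemma \ref{complete} it contains a complete long or short $(r-1)$-class.

If this class is long, then the remaining $h-2$ terms satisfy $(*_{i''})$, and in particular $2i''\leq h-2$. Since $r-1\geq r_{i''}$, the targets of its pieces lie in $E_{i''}$. This contradicts $(*_i)$ or $(*_{i'})$.

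If the class is short, delete it and one copy of $a$. We are left with a list which satisfies \eqref{even} for this class, and in which $a$ occurs an odd number of times. This is impossible, as the short pieces in $U$ and $U'$ are even.
\end{proof}

The next lemma will let us break the circularity described in section \ref{basics}.

\begin{lemma}\label{rank}
Let $(t,n)$ be a selected short target of rank $\rho$, let $b\in B$, and let $X$ be a list of $h-2$ selected terms with
\[
n\equiv b+\val(X)\pmod{m_R},\qquad|t-\hgt(X)|\leq 10h.
\]
Then $X$ contains a long or short piece of rank greater than $\rho$.
\end{lemma}

\begin{proof}
Take $i$ and $U$ as in \eqref{witness}. By Lemma \ref{complete} the list $(a,b,X,U)$ contains a complete long or short $(r_i-1)$-class. One of its pieces is in $X$, because $U$ has only $h-2$ terms. If the class is long we are done. If it is short, then deleting it and the initial $a$ leaves a list which satisfies \eqref{even} for this class. That list contains $b$ as well as all the marked entries of $U$, so the rank is at least $\rho+1$.
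\end{proof}

\section{Keeping the marked elements independent}\label{exact}

By Lemma \ref{relation}, only complete short classes can violate (iii). We now add one last block of digits, which controls exactly which integers they represent.

\subsection{The last block}
Let $\Omega=\Omega_R$. Let $I$ be the disjoint union of sets $I_0,\dots,I_{h-2}$ of \emph{symbols}, each of size $4h|\Omega|+1$, and put $d=|\Omega||I|$. For an integer $L$, to be chosen later, put
\[
T=10h^{L+2},\qquad M=10hT,\qquad q=100hM,\qquad m=m_Rq^d.
\]
Index the place values $m_Rq^i$, $0\leq i<d$, by $\Omega\times I$. For $v=(v_\sigma)_{\sigma\in\Omega}$ with $v_\sigma\in\Z^I$, let $[v]$ be the sum of the coordinates of $v$ times their place values. Every element of $\N$ is uniquely
\begin{equation}\label{digits}
n+[z]+tm\quad\text{with } n\in[0,m_R),\ z\in[0,q)^d,\ t\geq 0.
\end{equation}

An \emph{element over} a piece $\pi$ is an integer
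\[
\val(\pi)+[v]+\hgt(\pi)m\quad\text{with } v\in[-q,2q]^d.
\]
An element of $F$ lies over itself, with $v=0$. When an integer has several such descriptions, any one of them may be used. An element over $\pi$ is within $3m$ of $\hgt(\pi)m$.

Call an integer \emph{negligible} if it is within $6h$ of a multiple of $q$. For any place value $p$ of the last block, $\val(\pi)$ and the coordinates of $v$ below $p$ together contribute at most $3p$ in absolute value. Hence, if two lists of $h-1$ elements have the same sum, then
\begin{equation}\label{carry}
\text{the sums of their vectors differ negligibly in each coordinate.}
\end{equation}

An \emph{atom at} $\alpha\in I$ is a vector $(M+r)e_\alpha\in\Z^I$ with $0\leq r\leq T$, where $e_\alpha$ is the unit vector. Let $G$ be the set of sums of two atoms, and for $0\leq\rho\leq h-2$ let
\[
G_\rho=G\setminus\{(2M+r)e_\alpha:\ \alpha\in I_\rho,\ 0<r<2T\}.
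\]
We call $u\in\Z^I$ \emph{$\rho$-safe} if there are no $f_i\in G_\rho$ and $f_i'\in G\cup\{0\}$ for which
\[
u+\sum_{i=1}^{h-2}f_i-\sum_{i=1}^{h-2}f'_i
\]
is negligible in every coordinate from $I_\rho$. This depends only on the coordinates of $u$ from $I_\rho$. We put $G_{h-1}=G$ and $I_{h-1}=\emptyset$, and declare every vector to be $(h-1)$-safe.

\subsection{The new elements}
These are of three sorts.

The \emph{plain elements} are those over a plain piece which have $v_\sigma\in[0,q)^I$ when the piece owns $\sigma$, and $v_\sigma=0$ otherwise.

The \emph{free elements} of rank $\rho$ are those over a selected long or short piece of rank $\rho$ for which $v_\sigma$ is $\rho$-safe when the piece owns $\sigma$, and $v_\sigma\in G_\rho$ otherwise.

The \emph{tagged elements} of rank $\rho$ are defined for $\rho=h-2,\dots,0$ in turn. Let $F^{(\rho)}$ consist of $F$, all plain and free elements, and the tagged elements of rank greater than $\rho$. For each selected short target $(t,n)$ of rank $\rho$, let
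\[
Z(t,n)=\big\{z\in[0,q)^d:\ n+[z]+tm\notin B+(h-2)F^{(\rho)}\big\}.
\]
Partition $Z(t,n)$ into boxes, that is, products of intervals, on each of which every coordinate is either always negligible or never negligible. Number the boxes $\ell=1,2,\dots$, using different numbers for all boxes of all targets. For each box choose $\alpha\in I_\rho$ such that, for $z$ in the box and every $\sigma\in\Omega$,
\begin{equation}\label{alpha}
\begin{gathered}
\text{if $z_\sigma$ has at most $4h$ non-negligible coordinates from $I_\rho$,}\\
\text{then its coordinate at $\alpha$ is negligible.}
\end{gathered}
\end{equation}
This is possible because $|I_\rho|>4h|\Omega|$. The \emph{tag} of the box is
\[
g_\ell=(2M+\tau_\ell)e_\alpha,\quad\text{where }\tau_\ell=20h^{\ell+1}.
\]
For each $z$ in the box and each piece of the target, we take the element over that piece with $v_\sigma=z_\sigma-(h-2)g_\ell$ when the piece owns $\sigma$, and $v_\sigma=g_\ell$ otherwise. These are the tagged elements of the box.

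Each $\sigma$ is owned by exactly one piece of the target. So the sums of $h-1$ tagged elements of one box, one over each piece, are exactly
\begin{equation}\label{boxsum}
\text{the integers $n+[z]+tm$ with $z$ in the box.}
\end{equation}

We need $\ell\leq L$ for every box. Then $0<\tau_\ell<2T$, so that $g_\ell\in G\setminus G_\rho$.

\begin{lemma}\label{count}
If $L$ is sufficiently large, the construction can be carried out with at most $L$ boxes.
\end{lemma}

\begin{proof}
Call a set of vectors \emph{simple} if it is a union of boxes whose number is bounded independently of $L$. Sums, differences, products and Boolean combinations of boundedly many simple sets are simple, complements being taken inside a box. By cutting along all the faces, a simple set can be partitioned into boundedly many boxes.

The numbers of terms and of coordinates do not depend on $L$. The sets $G$ and $G_\rho$ are simple. So is the set of $\rho$-safe vectors in $[-q,2q]^I$, since only boundedly many multiples of $q$ are involved. Hence the vectors of the plain and free elements over each piece form a simple set.

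Suppose that the same holds for the tagged elements of rank greater than $\rho$. Fix $(t,n)$, $b\in B$, and $h-2$ terms. The equation $n+[z]+tm=b+\sum x_i$, where the $x_i$ lie over these terms and have vectors $v^{(i)}$, prescribes the value of $[z-\sum v^{(i)}]$. At most $(4h+1)^d$ vectors in $[-2hq,2hq]^d$ have a given value, since each coordinate is determined modulo $q$ by the lower ones. Therefore $Z(t,n)$ is simple. Two further cuts in each coordinate separate the negligible values from the others.

By induction the total number of boxes has a bound independent of $L$, and we take $L$ to exceed it.
\end{proof}

We fix such an $L$. The next lemma says that, in the equations which concern us, a tagged element can only be accompanied by others from its own box.

\begin{lemma}\label{tag}
Let $z$ lie in box $\ell$, of rank $\rho$, and let $\sigma\in\Omega$. Suppose that
\[
z_\sigma-(h-2)g_\ell+\sum_{i=1}^{h-2}f_i-\sum_{i=1}^{h-2}f_i'
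\]
is negligible in every coordinate from $I_\rho$, where each $f_i$ is a tag or lies in $G_\rho$, and each $f'_i\in G\cup\{0\}$. Then every $f_i$ equals $g_\ell$. In particular $z_\sigma-(h-2)g_\ell$ is $\rho$-safe.
\end{lemma}

\begin{proof}
The vectors $g_\ell,f_i,f'_i$ involve at most $4h$ coordinates between them. So by \eqref{alpha}, $z_\sigma$ is negligible at the symbol $\alpha$ of the box. The $\alpha$-coordinate of $\sum f_i-\sum f'_i-(h-2)g_\ell$ is therefore within $12h$ of a multiple of $q$. Its absolute value is less than $5hM$, so it is within $12h$ of $0$.

Suppose that the $f_i$ have $c$ atoms at $\alpha$ in total, and the $f_i'$ have $c'$. The same coordinate is within $4hT$ of $M(c-c'-2(h-2))$, and so $c-c'=2(h-2)$. Hence $c'=0$ and each $f_i=(2M+t_i)e_\alpha$, where $t_i$ is $0$, or $2T$, or one of the $\tau_{\ell'}$. These numbers are multiples of $20h$, so $\sum t_i=(h-2)\tau_\ell$. Any of them that exceeds $\tau_\ell$ is at least $h\tau_\ell$. Therefore every $t_i=\tau_\ell$.

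The last assertion follows since $g_\ell\notin G_\rho$ and $h\geq 3$.
\end{proof}

On the other hand, a tagged element gives no new sums in the presence of an element of higher rank.

\begin{lemma}\label{exchange}
Let $x$ be tagged, of rank $\rho$, and let $x'$ be free or tagged, of rank $\rho'>\rho$. Then $x+x'$ is a sum of two free elements over the same two pieces.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the vectors, and let $g=(2M+\tau)e_\alpha$ be the tag of $x$. Note that $\alpha\notin I_{\rho'}$. The owned components of both vectors are safe, by Lemma \ref{tag}. For each $\sigma$ we alter $v_\sigma$ and $v'_\sigma$, keeping their sum fixed. Nothing need be done if both pieces own $\sigma$.

Suppose that only the piece of $x'$ owns $\sigma$. Replace $v_\sigma=g$ by $2Me_\alpha$ or $(2M+2T)e_\alpha$, both of which lie in $G_\rho$, and compensate in the $\alpha$-coordinate of $v'_\sigma$. One of the two choices keeps that coordinate in $[-q,2q]$, and $v'_\sigma$ remains $\rho'$-safe. If only the piece of $x$ owns $\sigma$, we do the same with the roles reversed when $x'$ is tagged, and do nothing when $x'$ is free.

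Finally suppose that neither owns $\sigma$, so that $v_\sigma=g$ and $v'_\sigma\in G$. If $v'_\sigma$ has an atom at a symbol other than $\alpha$, swap it with an atom of $g$. Otherwise $v'_\sigma=(2M+r)e_\alpha$, and we replace $(\tau,r)$ by whichever of $(0,r+\tau)$ and $(2T,r+\tau-2T)$ lies in $[0,2T]^2$. Either way the new $v_\sigma$ lies in $G_\rho$. The new $v'_\sigma$ has an atom at $\alpha$, and so lies in $G_{\rho'}$.
\end{proof}

\subsection{The proof of Proposition \ref{step}}
Let $F''$ consist of $F$ and all plain, free and tagged elements. Put
\[
\nu=\nu_0+Km,
\]
and let $W'$ be a multiple of $m_0$ which exceeds both $\nu$ and $h\max F''$. The plain elements are at least $W$. So are the free and tagged elements, since their pieces have height at least $5$.

\smallskip
\emph{Property (i).} The integers $N<hW$ lie in $hF$. If $hW\leq N<(5h+1)m$, write $N-hW$ in the form \eqref{digits}. Then $N$ is a sum of $h$ plain elements over the pieces of the plain target $(t,n)$, where each $z_\sigma$ is given to the piece that owns $\sigma$.

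Next let $N$ have the form \eqref{digits} with $5h<t\leq K+\Delta$. Suppose that the long target $(t,n)$ is selected, and fix $g\in G$. For each $\sigma$, give $z_\sigma-(h-1)g$ to the piece that owns $\sigma$, and $g$ to the other pieces. This writes $N$ as a sum of $h$ free elements.

If that target is not selected, then $(t,n)$ lies in some $E_i$. Write $N-a=n'+[z']+t'm$ as in \eqref{digits}. Then $t'\in\{t-1,t\}$ and $n'+a\equiv n\pmod{m_R}$, so the short target $(t',n')$ is selected. If $z'\in Z(t',n')$, then $N-a\in(h-1)F''$ by \eqref{boxsum}. If not, then $N-a\in B+(h-2)F''$ by the definition of $Z(t',n')$. In both cases $N\in hF''$.

Finally let $(K+\Delta+1)m\leq N<hW'$, and write $N-hW$ in the form \eqref{digits}, so that $t\geq K+\Delta$. Write $N-tm$ as a sum of $h$ plain elements, and add $tm$ to the first of them. We call the resulting integer a \emph{large} element. It is at least $(K+\Delta)m$, and is congruent modulo $m_R$ to the value of a plain piece. Let $F'$ consist of $F''$ and the large elements. Then $[0,hW')\subset hF'$.

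\smallskip
\emph{Property (ii).} Each element of $F'\setminus F$ is congruent modulo $m_0$ to the value of a piece, and has the $i$-types of that value. These have $k=h$ unless the piece is short, in which case the element is less than $W'/h$.

\smallskip
\emph{The missing integer.} We have $W\leq\nu<W'$. Large elements exceed $\nu$. So a representation of $\nu$ in $(2h-2)F'_a$ would lie over a list of the kind excluded by Lemma \ref{miss}.

\smallskip
\emph{Property (iii).} Suppose that $b\in B$ and
\begin{equation}\label{last}
y_1+\dots+y_{h-1}=b+x_1+\dots+x_{h-2},
\end{equation}
with $y_j\in F'_b$ and $x_i\in F'$. We apply Lemma \ref{relation} with $r=R$, using plain pieces for any large elements. It shows that the $y_j$ lie over a complete short $h$-class $C$, and that no $x_i$ lies over a piece from $C$. Let $\rho$ be the rank of $C$, and number the $y_j$ so that $y_j$ lies over a $j$th piece. By \eqref{witness} their sum is less than $(K+\Delta)m$, so no $x_i$ is large.

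Choose $j$ so that $y_j$ is tagged, if this is possible, and arbitrarily otherwise. The terms under the $x_i$ contain no complete class and no piece from $C$. So there is a $\sigma\in\Omega$ with $\sigma(C)=j$ which none of them owns. At this $\sigma$, each $x_i$ has its component in $G\cup\{0\}$, and each $y_{j'}$ with $j'\neq j$ has as its component a tag or an element of $G_\rho$.

If all the $y_{j'}$ were free, then \eqref{carry} would contradict the $\rho$-safety of the component of $y_j$ at $\sigma$. Hence $y_j$ is tagged, say from box $\ell$. By \eqref{carry} and Lemma \ref{tag}, every other $y_{j'}$ has component $g_\ell$ at $\sigma$, and so is a tagged element of the same box. Let $(t,n)$ be the target of this box. By \eqref{boxsum} the common value in \eqref{last} is
\[
n+[z]+tm\quad\text{with } z\in Z(t,n).
\]

Lemma \ref{rank} now shows that some $x_i$ is free or tagged, of rank greater than $\rho$. Pair it in turn with each of the others that is tagged of rank at most $\rho$, and apply Lemma \ref{exchange}. This replaces all of those by free elements without changing the sum. Therefore
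\[
n+[z]+tm\in b+(h-2)F^{(\rho)},
\]
which contradicts $z\in Z(t,n)$. This proves (iii), and with it Proposition \ref{step}. \qed

\begin{thebibliography}{9}

\bibitem{BGL} P.-Y. Bienvenu, B. Girard and T. H. L\^e, \emph{On additive bases in infinite abelian semigroups}, arXiv:2002.03919.

\bibitem{CP} J. Cassaigne and A. Plagne, \emph{Grekos' $S$ function has a linear growth}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2833--2840.

\bibitem{EG} P. Erd\H os and R. L. Graham, \emph{On bases with an exact order}, Acta Arith. \textbf{37} (1980), 201--207.

\bibitem{Gr} G. Grekos, \emph{Sur l'ordre d'une base additive}, S\'eminaire de Th\'eorie des Nombres de Bordeaux (1987--88), Exp. No. 31.

\bibitem{Ha} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{ISN} M. Ito, A. Saito and T. Nishizeki, \emph{Secret sharing scheme realizing general access structure}, Proc. IEEE Globecom (1987), 99--102.

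\bibitem{LLP} V. Lambert, T. H. L\^e and A. Plagne, \emph{Additive bases in groups}, arXiv:1508.02662.

\bibitem{Ru1} I. Z. Ruzsa, \emph{Many differences, few sums}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{51} (2008), 27--38.

\bibitem{Ru2} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

\end{thebibliography}

\end{document}
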